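# The Cooper logarithm as an exact lower bound for disordered electrons with attractive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full Cooperon, connected part included, is massless at zero temperature for compressible, time-reversal invariant lattice electrons with attractive pair interactions. For every disorder realization, dimension and coupling strength, the pair susceptibility is bounded below by Cooper's logarithm, with the exact compressibility in place of the density of states. The prefactor is optimal. The bound can fail for repulsive interactions.

## I. INTRODUCTION

Kirkpatrick and Belitz (KB) argued from a Ward identity that electron-electron interactions give the Cooperon no mass at $T=0$ in dimensions $d>2$ [1]. Golubev, Zaikin and Schön objected to the use of time reversal, and to the treatment of the Coulomb interaction [2]. KB's reply [3] rejects both objections, but their result retains two limitations. (1) Time reversal identifies only the *disconnected* part of the Cooperon with that of the diffuson, whereas a pair field couples to the full correlation function. (2) Masslessness is inferred from a generic non-cancellation of two terms in the Ward identity. This gives no bound, and it allows exceptional couplings.

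In this paper we remove both limitations, and the restriction to $d>2$, for attractive interactions. These include the attractive Hubbard model with arbitrary disorder and spin-orbit scattering. For every finite sample we prove

$$
\chi(\mu,T)\ \ge\ \frac14\int_{-\infty}^{\infty} d\mu'\,\frac{\kappa(\mu',T)}{|\mu'-\mu|+4T}. \tag{1.1}
$$

Here $\chi$ is the full homogeneous, static Cooperon, and $\kappa=\partial\langle N\rangle/\partial\mu$ is the exact compressibility. We do not treat Coulomb repulsion. Section IV C shows that Eq. (1.1) cannot hold for repulsive interactions in general.

For noninteracting electrons, the survival of the Cooper logarithm in the presence of disorder is the basis of Anderson's theorem [4]. Extensions to the attractive Hubbard model have been obtained within approximation schemes [5]. Fisher et al. argued on physical grounds that the superfluid susceptibility of the compressible Bose glass diverges [6].

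The closest rigorous work is the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi [7], which excludes zeros of the partition function in a complex pair field. Our Lemma 2 is a two-variable form of that property. We prove it by combining the Lieb-Sokal method [8] with an indefinite form of the kind used in work on the sign problem [9]. The new step is a comparison between the zeros in the pair field and the Yang-Lee zeros [10] in the chemical potential. We know of no earlier inequality of the form (1.1) for interacting electrons.

## II. MODEL AND RESULTS

### A. Model

Consider spin-1/2 fermions on $V$ sites, and let $\Theta$ denote time reversal, with $\Theta^2=-1$ on one-particle states. For a normalized orbital $\varphi_a$, the operator $b_a=c(\Theta\varphi_a)\,c(\varphi_a)$ annihilates a Kramers pair. We take

$$
H=c^\dagger t\,c-\sum_{a,b}J_{ab}\,b_a^\dagger b_b ,\qquad J_{ab}=J_{ba}\ge0 . \tag{2.1}
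$$

The sum runs over any finite set of orbitals, which may overlap. The Hermitian matrix $t$ commutes with $\Theta$ and is otherwise arbitrary. It contains the hopping, the random potential, and the spin-orbit scattering.

The Hubbard interaction $-\sum_xU_xn_{x\uparrow}n_{x\downarrow}$ with $U_x\ge0$ corresponds to $b_x=\Delta_x\equiv c_{x\downarrow}c_{x\uparrow}$ and diagonal $J$. Off-diagonal elements of $J$ describe pair hopping of any range.

With $\Delta=\sum_x\Delta_x$, $X=\Delta+\Delta^\dagger$ and $\beta=1/T$, define

$$
\Xi(\mu,h)={\rm Tr}\,e^{-\beta(H-\mu N-hX)},\qquad
\chi=\int_0^\beta d\tau\,\langle\Delta(\tau)\Delta^\dagger\rangle_{h=0}. \tag{2.2}
$$

Particle number conservation and the cyclicity of the trace give

$$
\ln\,[\Xi(\mu,h)/\Xi(\mu,0)]=\beta\chi h^2+O(h^4). \tag{2.3}
$$

For $J=0$, $\chi$ is the Matsubara sum of the disconnected Cooperon of Ref. [1]. For $J\neq0$ it includes all connected contributions. A Cooperon mass $1/\tau_\phi$ cuts off the sum at low frequencies, so that $\chi/V$ saturates as $T\to0$. We call the full Cooperon massless if $\chi/V$ diverges instead.

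### B. Three inequalities

**Theorem 1.** Let $\mu_l$ be the complex zeros of $\Xi(\cdot\,,0)$, counted with multiplicity. For all real $\mu$ and $h$, and all $T>0$,

$$
\left[\frac{\Xi(\mu,h)}{\Xi(\mu,0)}\right]^2\ge\prod_l\left(1+\frac{h^2}{|\mu-\mu_l|^2}\right),
\qquad
\chi\ge\frac T2\sum_l\frac1{|\mu-\mu_l|^2}. \tag{2.4}
$$

For $J=0$, the zeros are the eigenvalues of $t$ shifted by $i$ times the fermionic Matsubara frequencies, and both relations are equalities.

**Theorem 2.** Equation (1.1) holds for all real $\mu$ and all $T>0$.

The factor $1/4$ cannot be increased. For $J=0$ and $T\to0$, with $\mu$ outside the spectrum of $t$, both sides tend to $\frac14{\rm tr}\,|t-\mu|^{-1}$.

**Theorem 3.** Let $E(\mu,h)$ be the lowest eigenvalue of $H-\mu N-hX$. Let $N_0(\mu)=-\partial_\mu E(\mu,0)$ be the ground-state particle number. Then

$$
E(\mu,0)-E(\mu,h)\ge\frac12\int dN_0(\mu')\left[\sqrt{(\mu'-\mu)^2+h^2}-|\mu'-\mu|\right]. \tag{2.5}
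$$

The right-hand side is the BCS energy gain, with the exact addition spectrum in place of the single-particle levels. All three inequalities hold for each disorder realization, and hence also after averaging.

## III. PROOF OF THE INEQUALITIES

### A. Time reversal and a zero-free region

Introduce the Nambu spinor $\Psi_x=(c_{x\uparrow},c_{x\downarrow},c^\dagger_{x\downarrow},-c^\dagger_{x\uparrow})$, with Pauli matrices $\tau_i$ acting on the particle-hole index. For a matrix $M$ write $\hat M=\frac12\Psi^\dagger M\Psi$.

We need only complex linear combinations of matrices $A\otimes\tau_i$, with $A$ Hermitian and commuting with $\Theta$. These have Bogoliubov-de Gennes form, so the standard trace formula [11] applies:

$$
\Big({\rm Tr}\prod_k e^{\hat M_k}\Big)^2=\det\Big(1+\prod_ke^{M_k}\Big). \tag{3.1}
$$

Because $t$ commutes with $\Theta$, the operator $H_0=c^\dagger(t-\mu)c$ corresponds to $M=(t-\mu)\otimes\tau_z$, up to an additive constant. Define

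$$
X_x=\Delta_x+\Delta_x^\dagger,\qquad Q_x=n_x-1,\qquad R_x^\pm=\tfrac12(X_x\mp iQ_x). \tag{3.2}
$$

Since $X_x^2=Q_x^2$ and $X_xQ_x=-Q_xX_x$, we have $(R_x^\pm)^2=0$. Also $b_a^2=0$.

Let $P_x$ project onto site $x$, and let $P_a$ project onto the span of $\varphi_a$ and $\Theta\varphi_a$. The matrices corresponding to these nilpotent operators are

$$
R_x^\pm\leftrightarrow P_x\otimes\tau_x\frac{1\mp\tau_y}{2},\qquad
b_a^\dagger\leftrightarrow P_a\otimes\tau_x\frac{1-\tau_z}{2},\qquad
b_a\leftrightarrow P_a\otimes\tau_x\frac{1+\tau_z}{2}. \tag{3.3}
$$

The last two follow from the on-site case by completing $\varphi_a,\Theta\varphi_a$ to an orthonormal basis of Kramers pairs. Each matrix in Eq. (3.3) has the form $\tau_x\Pi$, where $\Pi$ is an orthogonal projector with $\Pi\tau_x\Pi=0$.

**Lemma 1.** Consider an ordered product of one or more factors $e^{-\epsilon H_0}$, with $\epsilon>0$, and any number of factors $1+z_kO_k$. Suppose each $O_k$ is one of the operators in Eq. (3.3), and ${\rm Re}\,z_k>0$ for all $k$. Then the trace of the product is nonzero.

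*Proof.* We have $1+z_kO_k=e^{z_kO_k}$. If the trace vanishes, then by Eq. (3.1) the corresponding product of matrices maps some vector $\psi\ne0$ to $-\psi$.

Apply the matrices one at a time and follow the real form $F(\psi)=\psi^\dagger\tau_x\psi$. A free step $e^{-\epsilon(t-\mu)\tau_z}$ preserves $F$, because $\tau_x$ anticommutes with the Hermitian matrix $(t-\mu)\tau_z$. For the other steps,

$$
F\big((1+z\tau_x\Pi)\psi\big)=F(\psi)+2\,{\rm Re}\,z\,\|\Pi\psi\|^2 . \tag{3.4}
$$

Since $F(-\psi)=F(\psi)$, all of these nonnegative increments must vanish. Every such step therefore leaves the current vector unchanged. It follows that the product of the free steps alone has the eigenvalue $-1$. This is impossible, since that product is a positive matrix. ∎

Now fix a real $\mu$, and let $h$ and $\delta$ be complex. With $u=h+i\delta$ and $v=h-i\delta$,

$$
hX+\delta(N-V)=\sum_x(uR_x^++vR_x^-). \tag{3.5}
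$$

For $\epsilon=\beta/m$, and any fixed ordering of the factors, define the polynomial

$$
p_m(u,v)={\rm Tr}\Big[e^{-\epsilon H_0}\prod_{a,b}(1+\epsilon J_{ab}b_a^\dagger b_b)\prod_x(1+\epsilon uR_x^+)(1+\epsilon vR_x^-)\Big]^m . \tag{3.6}
$$

The Lie-Trotter formula gives, uniformly on compact sets,

$$
\lim_{m\to\infty}p_m(u,v)=e^{-\beta\delta V}\,\Xi(\mu+\delta,h). \tag{3.7}
$$

We take $m$ large enough that $p_m(0,0)\ne0$.

**Lemma 2.** The polynomial $q(s,s')=p_m(-is,-is')$ has real coefficients. It has no zeros with ${\rm Im}\,s>0$ and ${\rm Im}\,s'>0$.

*Proof.* For each interaction factor in each time slice, introduce a separate pair of variables $\alpha,\gamma$, and write

$$
1+\epsilon J_{ab}b_a^\dagger b_b=(1+\epsilon J_{ab}\,\partial_\alpha\partial_\gamma)\,(1+\alpha b_a^\dagger)(1+\gamma b_b)\Big|_{\alpha=\gamma=0}. \tag{3.8}
$$

Before the derivatives are taken, the trace is a polynomial in $u$, $v$ and all the $\alpha,\gamma$. By Lemma 1 it has no zeros when all variables have positive real parts.

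We now use the following result of Lieb and Sokal [8]. If a polynomial $f$ has no zeros in a product of open right half-planes, and $c\ge0$, then $(1+c\,\partial_\alpha\partial_\gamma)f$ either has no zeros there or vanishes identically. By Hurwitz's theorem, the same alternative holds after $\alpha$ and $\gamma$ are set to zero. Identical vanishing is excluded because $p_m(0,0)\neq0$. Hence $p_m(u,v)\ne0$ for ${\rm Re}\,u>0$ and ${\rm Re}\,v>0$.

For reality, consider the antiunitary operator $\Theta e^{i\pi N/2}$. It leaves $H_0$, $Q_x$ and each $b_a^\dagger b_b$ invariant. It maps $X_x$ to $-X_x$, and therefore $R_x^\pm$ to $-R_x^\pm$. Thus $p_m(u,v)^*=p_m(-u^*,-v^*)$, so $q$ is real for real arguments. ∎

### B. Comparison of the two sets of zeros

We use two published results.

(a) A real polynomial in two variables with the zero-free property of Lemma 2 can be written as $\pm\det(C+sA_1+s'A_2)$. Here $C$ is real symmetric, and $A_1,A_2$ are real and positive semidefinite. This is Borcea and Brändén's form of the Helton-Vinnikov theorem [12].

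(b) Let a square matrix have eigenvalues $\eta_k$ and singular values $\sigma_k$. Then $\sum_kf(|\eta_k|)\le\sum_kf(\sigma_k)$ for every continuous increasing $f$ on $[0,\infty)$ such that $f(e^y)$ is convex in $y$. This is Weyl's inequality [13].

Apply (a) to $q$. The matrix $C$ is invertible because $q(0,0)\ne0$. Form the block row $B=(A_1^{1/2},A_2^{1/2})$, and put

$$
\Lambda=B^TC^{-1}B,\qquad \Sigma={\rm diag}(-1,+1),
$$

where $\Sigma$ has the same block structure. Then $\Lambda$ is real symmetric and $\Sigma$ is unitary. Since $s=ih-\delta$ and $s'=ih+\delta$, the identity $\det(1+KL)=\det(1+LK)$ gives

$$
\frac{p_m(h+i\delta,h-i\delta)}{p_m(0,0)}=\det\big[1+\Lambda\,(ih+\delta\,\Sigma)\big]. \tag{3.9}
$$

Let $\lambda_k$ be the eigenvalues of $\Lambda$, and $\eta_k$ those of $\Lambda\Sigma$. At $h=0$, the zeros of Eq. (3.9) in $\delta$ are the numbers $-1/\eta_k$ with $\eta_k\neq0$. The singular values of $\Lambda\Sigma$ are the $|\lambda_k|$. For real $h$, inequality (b) with $f(r)=\ln(1+h^2r^2)$ therefore yields

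$$
\prod_k(1+h^2|\eta_k|^2)\le\prod_k(1+h^2\lambda_k^2)=\left|\frac{p_m(h,h)}{p_m(0,0)}\right|^2 . \tag{3.10}
$$

Now let $m\to\infty$. By Eq. (3.7) and Hurwitz's theorem, any finite collection of the numbers $\mu_l-\mu$ is approached, with multiplicity, by zeros $-1/\eta_k$. All factors on the left of Eq. (3.10) are at least one, so the remaining factors may be dropped.

This proves the first inequality in Eq. (2.4) for every finite subproduct, and hence for the full product. The second follows by expanding each finite subproduct to order $h^2$ and using Eq. (2.3). This proves Theorem 1. ∎

### C. From the zeros to the compressibility

The function $\Xi(\mu,0)$ is a polynomial of degree $2V$ in $e^{\beta\mu}$, with positive coefficients and constant term one. Hence

$$
\Xi(\mu,0)=\prod_{j=1}^{2V}\big(1-e^{\beta(\mu-\varepsilon_j)-i\theta_j}\big), \tag{3.11}
$$

with real, temperature-dependent $\varepsilon_j$ and $0<\theta_j<2\pi$. Its zeros are $\varepsilon_j+iT(\theta_j+2\pi k)$, $k\in\mathbb Z$.

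Put $\xi_j=\varepsilon_j-\mu$ and $e_j=(\xi_j^2+h^2)^{1/2}$. The product over $k$ in Eq. (2.4) is

$$
\prod_{k\in\mathbb Z}\left[1+\frac{h^2}{\xi_j^2+T^2(\theta_j+2\pi k)^2}\right]
=\frac{\cosh\beta e_j-\cos\theta_j}{\cosh\beta\xi_j-\cos\theta_j}.
$$

This expression is smallest for $\cos\theta_j=-1$. Theorem 1 thus implies

$$
\frac{\Xi(\mu,h)}{\Xi(\mu,0)}\ge\prod_j\frac{\cosh(\beta e_j/2)}{\cosh(\beta\xi_j/2)},
\qquad
\chi\ge\sum_j\frac{\tanh(\beta\xi_j/2)}{4\xi_j}. \tag{3.12}
$$

To relate the $\varepsilon_j$ to the particle number, write $y_+=\max(y,0)$ and

$$
T\ln\Xi(\mu',0)=\sum_j(\mu'-\varepsilon_j)_++T\,D(\mu'). \tag{3.13}
$$

The remainder obeys

$$
0\le D(\mu')\le\sum_je^{-\beta|\mu'-\varepsilon_j|}. \tag{3.14}
$$

The upper bound follows factor by factor from Eq. (3.11). For the lower bound, Jensen's formula shows that the sum in Eq. (3.13) is the average of $T\ln|\Xi(\mu'+iT\phi,0)|$ over $\phi\in[0,2\pi]$. Positivity of the coefficients gives $|\Xi(\mu'+iT\phi,0)|\le\Xi(\mu',0)$.

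For $\delta>0$, consider the second difference

$$
A_T(\delta)=T\ln\frac{\Xi(\mu+\delta,0)\,\Xi(\mu-\delta,0)}{\Xi(\mu,0)^2}
=\int d\mu'\,\kappa(\mu',T)\,(\delta-|\mu'-\mu|)_+ . \tag{3.15}
$$

For the rest of this subsection we use units in which $T=1$. Equations (3.13) and (3.14) give

$$
A_T(\delta)\le\sum_j\Big[(\delta-|\xi_j|)_++e^{-|\delta-\xi_j|}+e^{-|\delta+\xi_j|}\Big]. \tag{3.16}
$$

Multiply by $(\delta+4)^{-3}$ and integrate over $\delta>0$. With $x=|\xi_j|$, the first term gives

$$
\int_0^\infty d\delta\,\frac{(\delta-x)_+}{(\delta+4)^3}=\frac1{2(x+4)}. \tag{3.17}
$$

For the exponential terms we use $(|\xi_j+y|+4)(1+|y|/4)\ge x+4$. Together they give

$$
\int_{-\infty}^\infty\frac{e^{-|y|}\,dy}{(|\xi_j+y|+4)^3}
\le\frac1{(x+4)^3}\int_{-\infty}^\infty e^{-|y|}\Big(1+\frac{|y|}4\Big)^3dy
=\frac{71/16}{(x+4)^3}. \tag{3.18}
$$

Since $71/16<5$, $(x+4)^2\ge5(x+2)$, and $\tanh y\ge y/(1+y)$ for $y\geq0$, we have

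$$
\frac1{2(x+4)}+\frac{5}{(x+4)^3}\le\frac1{2(x+2)}\le\frac{\tanh(x/2)}{2x}. \tag{3.19}
$$

Summing over $j$, comparing with Eq. (3.12), and restoring $T$, we obtain

$$
\chi\ge\frac12\int_0^\infty d\delta\,\frac{A_T(\delta)}{(\delta+4T)^3}. \tag{3.20}
$$

Inserting Eq. (3.15) and using Eq. (3.17) once more gives Eq. (1.1). This proves Theorem 2. ∎

### D. The ground state

By Eq. (3.14), $0\le TD\le2VT$. As $T\to0$, Eq. (3.13) therefore shows that $\sum_j(\mu'-\varepsilon_j)_+$ converges uniformly to $-E(\mu',0)$. Taking two derivatives in the sense of distributions, we find that the counting measure of the $\varepsilon_j$ converges vaguely to $dN_0$.

The first inequality in Eq. (3.12) implies

$$
T\ln\frac{\Xi(\mu,h)}{\Xi(\mu,0)}\ge\frac12\sum_j(e_j-|\xi_j|)-2VT\ln2 . \tag{3.21}
$$

The summand is a nonnegative continuous function of $\varepsilon_j$. The lower limit of the sum as $T\to0$ is therefore at least its integral against $dN_0$. This proves Theorem 3. ∎

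## IV. CONSEQUENCES FOR BULK SYSTEMS

### A. Absence of a mass

Consider a sequence of random samples with $V\to\infty$, and denote the disorder average by $\{\cdots\}$. We assume that $w(\mu)=-\lim\{E(\mu,0)\}/V$ exists, and that the filling $n(\mu)=w'(\mu)$ runs from 0 to 2. Define

$$
\kappa_0=\liminf_{x\to0^+}\frac{n(\mu+x)-n(\mu-x)}{2x},
\qquad
f(T)=\limsup_{V\to\infty}\frac{\{T\ln\Xi(\mu,0)+E(\mu,0)\}}V . \tag{4.1}
$$

Counting states gives $0\le f\le T\ln4$. If the entropy per site is at most linear in $T$, then $f=O(T^2)$.

**Corollary 1.** With the thermodynamic limit taken first,

$$
\liminf_{T\to0}\ \liminf_{V\to\infty}\ \frac{\{\chi\}}{V\ln(1/T)}\ \ge\ \frac{\kappa_0}4 . \tag{4.2}
$$

If $f=O(T^2)$, the right-hand side can be replaced by $\kappa_0/2$, which is Cooper's coefficient. Moreover, $\kappa_0>0$ at Lebesgue-almost every filling.

*Proof.* Take $0<k<\kappa_0$. There is a $W>0$ such that

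$$
w(\mu+\delta)+w(\mu-\delta)-2w(\mu)\ge k\delta^2\qquad\text{for }0<\delta\le W .
$$

Since $T\ln\Xi\ge-E$ at every chemical potential, it follows that

$$
\liminf_{V\to\infty}\{A_T(\delta)\}/V\ge k\delta^2-2f .
$$

Because $A_T\ge0$, we may restrict the integral in Eq. (3.20) to $\delta_0\le\delta\le W$, where $\delta_0=T+\sqrt{f/k}$. Fatou's lemma then gives

$$
\liminf_{V\to\infty}\frac{\{\chi\}}V\ge\frac12\int_{\delta_0}^Wd\delta\,\frac{k\delta^2-2f}{(\delta+4T)^3}
=\frac k2\ln\frac W{\delta_0}+O(1). \tag{4.3}
$$

In general $\delta_0=O(T^{1/2})$, while $\delta_0=O(T)$ if $f=O(T^2)$. Letting $k\uparrow\kappa_0$ proves both bounds.

Finally, let $\nu$ be the measure $dn(\mu)$. By the differentiation theorem for Radon measures, $2x/\nu([\mu-x,\mu+x])$ has a finite limit as $x\to0$ for $\nu$-almost every $\mu$. At those points $\kappa_0>0$. The map from filling to chemical potential carries Lebesgue measure into $\nu$. ∎

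The full Cooperon is thus massless whenever $\kappa_0>0$, at every coupling strength and in every dimension.

This covers cases in which the disconnected part is not soft. For isolated sites with attraction $U$ and a broad, continuous distribution of site energies, the ground state has a single-particle gap of at least $U/2$. The disconnected Cooperon is then finite, while $\kappa_0>0$ and $\chi/V$ diverges. The example also shows that the divergence can come from localized pairs. It does not by itself imply superconductivity of $H$.

### B. The Cooper instability

**Corollary 2.** Suppose $\kappa_0>0$. For every $g>0$, the ground states of $H-\mu N-(g/V)\Delta^\dagger\Delta$ have off-diagonal long-range order:

$$
\liminf_{V\to\infty}\frac{\{\langle\Delta^\dagger\Delta\rangle_g\}}{V^2}
\ge\frac1g\,\sup_{h>0}\,h^2\left[\frac12\int\frac{dn(\mu')}{\sqrt{(\mu'-\mu)^2+h^2}+|\mu'-\mu|}-\frac1g\right]>0 . \tag{4.4}
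$$

*Proof.* We use Bogoliubov's variational comparison. Let $E_g$ be the ground-state energy, and take as a trial state a ground state of $H-\mu N-hX$. With $r={\rm Re}\langle\Delta\rangle$ in that state, $\langle\Delta^\dagger\Delta\rangle\ge r^2$. Therefore

$$
E_g\le E(\mu,h)+2hr-gr^2/V\le E(\mu,h)+Vh^2/g .
$$

Conversely, $E(\mu,0)\le E_g+(g/V)\langle\Delta^\dagger\Delta\rangle_g$.

Combine these two inequalities with Theorem 3 and average. The measures $\{dN_0\}/V$ converge vaguely to $dn$, which gives the first inequality in Eq. (4.4). As $h\to0$, the integral increases to $\frac12\int dn(\mu')/|\mu'-\mu|$. This is infinite when $\kappa_0>0$. ∎

### C. Repulsive interactions

The sign condition on $J$ cannot be dropped. For an isolated site with energy $\varepsilon$ and repulsion $U>0$, put $a=\varepsilon-\mu+U/2$. Then

$$
\chi=\frac{\sinh\beta a}{2a\,(\cosh\beta a+e^{\beta U/2})}\le\frac2U . \tag{4.5}
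$$

Indeed, $\chi\le1/(2|a|)$ for $|a|\ge U/4$, and $\chi\le(\beta/2)e^{-\beta U/4}$ otherwise. A collection of such sites with broadly distributed $\varepsilon$ is compressible and time-reversal invariant, yet its full Cooperon is bounded. For repulsive interactions, KB's restriction to the disconnected part is therefore essential.

## V. CONCLUSION

In summary, time-reversal invariance of the Hamiltonian makes the Cooper logarithm an exact lower bound for electrons with the attractive interactions of Eq. (2.1). Concerning limitation (1), the bound applies to the full Cooperon. Concerning limitation (2), it has an optimal prefactor and holds in every dimension, with no exceptional couplings. The zero-temperature behavior of the disconnected Cooperon in a bulk metal with Coulomb repulsion is not settled by these results.
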